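# A Short Proof of Decidability for Higher-Order Stack Tree Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground stack tree rewriting systems act on finite trees labelled by higher-order stacks. Penelle proved that first-order logic with reachability is decidable over their rewriting graphs, by constructing and normalising automata over compound operations. We give a short proof which constructs no automaton. A rewriting step either takes place inside a subtree below the root, or relates two trees which are determined by their roots up to boundedly many choices. The classical subterm property of ground rewriting then becomes a monadic second-order definition of reachability, and decidability follows from Muchnik's theorem.

## 1 Introduction

Many decidability results on infinite graphs descend from Rabin's theorem on the monadic second-order (MSO) theory of the binary tree [10]. Muchnik's theorem [12] extends it by showing that MSO decidability is preserved when a structure is replaced by the tree of finite sequences of its elements. Repeating this construction produces higher-order stacks, and accounts for the decidability of MSO over the pushdown hierarchy [1, 2]. Ground tree rewriting graphs may contain the infinite grid, so they call for a weaker logic. Dauchet and Tison [4] showed that first-order logic with reachability, written $\mathrm{FO}[\xrightarrow{*}]$, is decidable over them.

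Penelle [8] combined the two models into *ground stack tree rewriting systems* and proved that $\mathrm{FO}[\xrightarrow{*}]$ remains decidable. His proof introduces automata reading DAGs of operations and shows that they are closed under iteration. It then normalises them in six steps, using regular tests and a normal form for automata over stack operations. Finally it describes the runs of normalised automata by a finite-set interpretation, in the sense of Colcombet and Löding [3]. The journal version [9] also goes through automata over operations, and we know of no proof along other lines.

The aim of this note is to define reachability directly, with no operation automata, tests or normal forms. From [3, 8] we keep the idea of coding a tree by a set of paths in a structure with a decidable monadic theory. We combine it with the *subterm property* of ground rewriting: to establish that $s$ rewrites to $t$, it is enough to reason about subterms of $s$, of $t$ and of the rules. This property is classical. It underlies congruence closure [6] and rewrite closure [11], and is an instance of locality in the sense of McAllester [7].

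Our contribution is the observation that, for stack trees, this reasoning is monadic. There are infinitely many relevant subterms, but only boundedly many with a given root, and the congruence rule only relates terms having the same root. A set of such pairs is therefore described by finitely many sets of nodes. The only substantial result we quote is Muchnik's theorem. It takes the place of the decidability result for the graph of higher-order stacks quoted in [8].

Section 2 fixes notation and Section 3 presents the model. Section 4 proves two lemmas on derivations. Section 5 turns them into formulæ and proves the theorem. Section 6 discusses the scope of the argument.

## 2 Definitions and notations

**Trees.** We fix an integer $d\ge 1$ (in [8], $d=2$). Trees are finite, non-empty, ordered and of arity at most $d$. Nodes are words over $\{1,\dots,d\}$, and leaves are ordered from left to right. The prefix order on words is written $\sqsubseteq$.

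**Logic.** The $\mathrm{FO}[\xrightarrow{*}]$ theory of a graph with edge relations $\xrightarrow{a}$, $a\in\Gamma$, is the first-order theory of that graph extended with the reflexive and transitive closure $\xrightarrow{*}$ of ${\to}=\bigcup_a\xrightarrow{a}$. *Definable* means definable in MSO. A partial function is identified with its graph.

**Iteration.** Let $\mathcal S$ be a structure with universe $S$ and finitely many relations. Its *iteration* $\mathcal S^*$ has universe $S^*$ and the following relations, where $w$ ranges over $S^*$ and $x$ over $S$:

- $\mathrm{son}=\{(w,wx)\}$ and $\mathrm{clone}=\{wxx\}$;
- for each relation $P$ of $\mathcal S$, its *lifting* $\{(wx_1,\dots,wx_k)\mid (x_1,\dots,x_k)\in P\}$.

**Theorem 1 (Muchnik; see [12]).** *From an MSO sentence $\alpha$ one can compute an MSO sentence $\alpha'$ such that $\mathcal S^*\models\alpha$ if and only if $\mathcal S\models\alpha'$.*

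## 3 Higher-Order Stack Trees

### 3.1 Higher-Order Stacks

Let $\Sigma$ be a finite alphabet. Put $\mathit{Stacks}_0=\Sigma$ and $\mathit{Stacks}_k=(\mathit{Stacks}_{k-1})^+$. The set $\mathit{Ops}_0$ consists of the identity and the partial functions $\mathrm{rew}_{a,b}=\{a\mapsto b\}$ for $a,b\in\Sigma$. The set $\mathit{Ops}_k$ consists of the operations of $\mathit{Ops}_{k-1}$ acting on the last component of a stack, the function $\mathrm{copy}_k\colon wx\mapsto wxx$, and its inverse. Each $\mathit{Ops}_k$ is a finite set of partial injections, closed under inverses.

### 3.2 Stack Trees

Fix $n\ge1$. A *stack tree* of order $n$ is a tree labelled by $\mathit{Stacks}_{n-1}$. There are three kinds of *basic operations*, each of which *consumes* some leaves and *produces* some leaves. Here $1\le k\le d$.

- An operation $\theta\in\mathit{Ops}_{n-1}$ consumes a leaf whose label $x$ is in the domain of $\theta$, and produces the same leaf relabelled by $\theta(x)$.
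- The operation $\mathrm{copy}^k$ consumes a leaf, gives it $k$ children carrying its label, and produces these children.
- The operation $\overline{\mathrm{copy}}^k$ is the inverse of $\mathrm{copy}^k$. It consumes and deletes the children of a node of arity $k$, provided they are all leaves carrying the label of that node. It produces that node.

### 3.3 Stack Tree Rewriting

**Definition 1.** A *compound operation* $D$ is given by a non-empty row of *input vertices* and a sequence of *gates* $g_1,\dots,g_m$, with $m\geq 0$, which successively modify the row. Each gate carries a basic operation. If this operation consumes $p$ leaves and produces $q$ leaves, the gate replaces $p$ consecutive vertices of the current row, its *sources*, by $q$ new vertices, its *targets*. Joining every source of each gate to every target of that gate gives a DAG on the set of all these vertices. We require this DAG to be connected as an undirected graph.

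To apply $D$ to a stack tree, put its input vertices, in order, on consecutive leaves, and execute the gates in turn. Each gate must consume exactly the leaves carrying its sources. Its targets are put, in order, on the leaves it produces. We write $D(s)$ for the set of trees obtained in this way from $s$.

*Remark 1.* This covers the compound operations of [8, Definitions 1 and 2]. Those are built inductively from a single vertex, by gluing smaller operations to the DAGs of basic operations along input and output vertices. They are therefore connected. Unfolding the definition of their application at the $i$-th leaf gives a fixed sequence of gates, in which a gate whose first source has place $j$ in the current row acts at leaf $i+j-1$. This is the application described above, since the row always occupies consecutive leaves starting from the $i$-th.

A *ground stack tree rewriting system* (GSTRS) is a finite set $R$ of pairs $(D,a)$, where $D$ is a compound operation and $a$ belongs to a finite alphabet $\Gamma$. The vertices of its *rewriting graph* $\mathcal G_R$ are all stack trees of order $n$, and $s\xrightarrow{a}t$ holds if $t\in D(s)$ for some $(D,a)\in R$.

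From now on we fix $R$, and an integer $N$ bounding the number of vertices of each of its operations.

## 4 Locality of Derivations

In this section we represent trees by sets, and show that reachability is determined by a restricted family of these sets.

**Addresses.** An *address* is a non-empty word over $\{1,\dots,d\}\times\mathit{Stacks}_{n-1}$. The two components of its last letter are its *direction* and its *label*. The address $z(e,x)$ is an *$e$-child* of $z$. The *moves* are the following partial injections on addresses, together with their inverses:

$$
\begin{aligned}
\theta&\colon\ w(i,x)\mapsto w(i,\theta(x)) &&(\theta\in\mathit{Ops}_{n-1}),\\
c_e&\colon\ w(i,x)\mapsto w(i,x)(e,x) &&(1\le e\le d).
\end{aligned}
$$

There are finitely many moves. A set of addresses is *small* if each of its elements can be taken to each other one by at most $N$ moves. The intermediate addresses need not lie in the set, so subsets of small sets are small.

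**Placed trees.** A *placed tree* is a finite set $A$ of addresses containing an element $z$, its *root*, such that:

- every other element of $A$ is a child of an element of $A$;
- every element of $A$ has, for some $k\ge0$, exactly one $e$-child in $A$ for each $e\le k$, and no other child in $A$.

All elements of $A$ extend $z$, so the root is unique. The set $A$ represents a stack tree: the element $z(e_1,x_1)\cdots(e_h,x_h)$ stands for the node $e_1\cdots e_h$ and gives it its label. Each stack tree $t$ is represented by exactly one placed tree $X_t$ whose root has length $1$ and direction $1$. For example, a root labelled $x$ with two leaves labelled $y$ and $y'$ gives
$$X_t=\{(1,x),\ (1,x)(1,y),\ (1,x)(2,y')\}.$$

The *subtree* of $A$ at $y\in A$ is the placed tree $\{y'\in A\mid y\sqsubseteq y'\}$. We write $A=z(A_1,\dots,A_k)$ if $A$ has root $z$ and $A_1,\dots,A_k$ are the subtrees at the children of $z$, in order.

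**Runs.** Basic operations act on placed trees as they do on the represented trees. Thus $\theta$ replaces a leaf $y$ by $\theta(y)$, $\mathrm{copy}^k$ adds $c_1(y),\dots,c_k(y)$ below a leaf $y$, and $\overline{\mathrm{copy}}^k$ undoes this.

A *run* of $D$ from $A$ to $B$ consists of placed trees $A=Z_0,Z_1,\dots,Z_m=B$ and, for each vertex $v$ of $D$, an address $z_v$ called its *mark*, such that:

- the marks of the input vertices are, in order, consecutive leaves of $A$;
- the operation of $g_j$ turns $Z_{j-1}$ into $Z_j$, consuming the marks of its sources and producing the marks of its targets, in order.

We write $A\xrightarrow{a}B$ if there is such a run for some $(D,a)\in R$. A basic operation changes nothing in the address of the root except possibly its label. Hence $X_s\xrightarrow{a}B$ if and only if $B=X_t$ for some $t$ with $s\xrightarrow{a}t$, and likewise for $\xrightarrow{*}$.

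If $A_e\to B_e$, then
$$z(A_1,\dots,A_e,\dots,A_k)\ \to\ z(A_1,\dots,B_e,\dots,A_k),\tag{1}$$
as one sees by adding $z$ and the other subtrees to every tree of the run. We call a step of this form *inner*.

**Lemma 1.** *If a step $A\to B$ is not inner, then $A$ and $B$ are both small.*

*Proof.* Take a run $Z_0,\dots,Z_m$ of an operation $D$ of $R$ from $A$ to $B$, and let $K$ be its set of marks. The marks at the two ends of an edge of $D$ differ by one move. Since $D$ is connected and has at most $N$ vertices, $K$ is small. A gate only adds and removes marks, so all the $Z_j$ agree outside $K$. Their roots all have the same length $h$, and every mark is a leaf of some $Z_j$.

Suppose that some mark has length $h$. It is then both a leaf and the root of some $Z_j$, so $Z_j$ consists of this mark alone. Hence $Z_j\subseteq K$, and therefore $A$ and $B$ are subsets of $K$ and are small.

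Otherwise all marks are longer than $h$, and all the $Z_j$ have the same root $z$. A move between two addresses longer than $h$ preserves the direction in their $(h+1)$-th letter. As $D$ is connected, this direction has the same value $e$ for all marks. Thus every gate consumes and produces only leaves of the subtree at the $e$-child of $z$. Restricting each $Z_j$ to this subtree gives a run of $D$, and the rest of the tree does not change. So the step is inner. ∎

**Closed relations.** Let $\mathcal U$ be a family of placed trees which contains all small placed trees and is closed under taking subtrees. A relation $E\subseteq\mathcal U^2$ is *aligned* if it only relates trees having the same root. We write $\le_E$ for the reflexive and transitive closure, on $\mathcal U$, of $E\cup({\to}\cap\mathcal U^2)$.

**Definition 2.** An aligned relation $E$ is *closed* if it contains every pair
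$$\big(z(A_1,\dots,A_k),\ z(B_1,\dots,B_k)\big)\in\mathcal U^2,\qquad 0\le k\le d,$$
such that $A_e\le_E B_e$ for all $e\le k$.

The next lemma is the subterm property in our setting. The derivation it mentions may pass through trees outside $\mathcal U$.

**Lemma 2.** *For $A,B\in\mathcal U$, we have $A\xrightarrow{*}B$ if and only if $A\le_E B$ for every closed relation $E$.*

*Proof.* Let $E_0$ be the set of pairs $(A',B')\in\mathcal U^2$ with the same root such that $A'\xrightarrow{*}B'$. Then $\le_{E_0}$ is included in $\xrightarrow{*}$. By (1), rewriting the subtrees one after the other, $E_0$ is closed. This proves the "if" direction.

Conversely, let $E$ be closed and consider a derivation of length $\ell$ from $A$ to $B$. We prove $A\le_E B$ by lexicographic induction on $(\ell,|A|)$.

Suppose that some step $A'\to B'$ of the derivation is not inner. By Lemma 1, $A'$ and $B'$ belong to $\mathcal U$, so $A'\le_E B'$. The derivations from $A$ to $A'$ and from $B'$ to $B$ have length less than $\ell$. By induction, $A\le_E A'\le_E B'\le_E B$.

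Suppose now that all steps are inner, which includes the case $\ell=0$. Then $A=z(A_1,\dots,A_k)$ and $B=z(B_1,\dots,B_k)$, where each $A_e$ rewrites to $B_e$ in at most $\ell$ steps. These subtrees belong to $\mathcal U$ and $|A_e|<|A|$, so $A_e\le_E B_e$ by induction. As $E$ is closed, $(A,B)\in E$. ∎

## 5 Rewriting Graphs of Stack Trees

We can now prove the main theorem of [8].

**Theorem 2 (Penelle).** *For every $\Gamma$-labelled GSTRS $R$, of any order $n$, the $\mathrm{FO}[\xrightarrow{*}]$ theory of $\mathcal G_R$ is decidable.*

We first describe the structure in which $\mathcal G_R$ will be interpreted. Let $\mathcal S_k=(\mathit{Stacks}_k,(\theta)_{\theta\in\mathit{Ops}_k})$. The structure $\mathcal S_0$ is finite, and $\mathcal S_k$ is definable in $\mathcal S_{k-1}^*$. Indeed, its elements are the non-empty words, the operations of $\mathit{Ops}_{k-1}$ are liftings, and $\mathrm{copy}_k(u)=v$ means $\mathrm{son}(u,v)\wedge\mathrm{clone}(v)$. By Theorem 1, every $\mathcal S_k$ has a decidable MSO theory.

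Now take $d$ disjoint copies of $\mathcal S_{n-1}$, with universe $\{1,\dots,d\}\times\mathit{Stacks}_{n-1}$. Add a predicate for each copy and the relation "same second component". The MSO theory remains decidable, since a subset of this universe is a $d$-tuple of sets of stacks. Let $\Delta$ be the iteration of this structure. By Theorem 1 again, $\Delta$ has a decidable MSO theory. Its elements are the addresses and the empty word.

**Proposition 1.** *One can compute from $R$ MSO formulæ $\delta$, $\Psi_a$ ($a\in\Gamma$) and $\phi$ such that, for all sets $X$ and all stack trees $s,t$:*

- *$\Delta\models\delta(X)$ if and only if $X$ is of the form $X_r$ for a stack tree $r$;*
- *$\Delta\models\Psi_a(X_s,X_t)$ if and only if $s\xrightarrow{a}t$;*
- *$\Delta\models\phi(X_s,X_t)$ if and only if $s\xrightarrow{*}t$.*

Theorem 2 follows at once. In an $\mathrm{FO}[\xrightarrow{*}]$ sentence, replace each variable by a set variable restricted to $\delta$, each $\xrightarrow{a}$ by $\Psi_a$, and $\xrightarrow{*}$ by $\phi$. Since $t\mapsto X_t$ is injective, the resulting MSO sentence holds in $\Delta$ exactly when the original one holds in $\mathcal G_R$.

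*Proof of Proposition 1.* Directions, the child relation and the moves $\theta$ are relations of $\Delta$. We have $c_e(y)=y'$ exactly when $y'$ has direction $e$ and is related, by the lifting of "same second component", to the son of $y$ satisfying $\mathrm{clone}$. The order $\sqsubseteq$ is the reflexive and transitive closure of $\mathrm{son}$. Two leaves of a placed tree are compared from left to right by the directions they take below their longest common prefix. All these notions are therefore definable.

**The formula $\delta$.** Apart from finiteness, the conditions defining a placed tree are first-order. A set satisfying them is a finitely branching tree. By König's lemma, it is finite if and only if each of its non-empty subsets has an element with no child in that subset. So "$A$ is a placed tree with root $z$" is definable, and so are leaves, consecutive leaves, subtrees and the relation $A=z(A_1,\dots,A_k)$. The formula $\delta(X)$ says that $X$ is a placed tree whose root has length $1$ and direction $1$.

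**The formulæ $\Psi_a$.** A run of a given $D$ consists of a fixed number of placed trees and addresses, which we quantify existentially. The condition on input vertices is definable. The condition on gate $g_j$ reads as follows.

- For $\theta$, with source $u$ and target $v$: the mark $z_u$ is a leaf of $Z_{j-1}$, $z_v=\theta(z_u)$, and $Z_j=(Z_{j-1}\setminus\{z_u\})\cup\{z_v\}$.
- For $\mathrm{copy}^k$, with source $u$ and targets $v_1,\dots,v_k$: the mark $z_u$ is a leaf of $Z_{j-1}$, $z_{v_e}=c_e(z_u)$ for all $e\le k$, and $Z_j=Z_{j-1}\cup\{z_{v_1},\dots,z_{v_k}\}$.
- For $\overline{\mathrm{copy}}^k$: the previous condition, exchanging $Z_{j-1}$ with $Z_j$ and sources with targets.

Taking the disjunction over $(D,a)\in R$ gives a formula $\Psi_a$ defining $\xrightarrow{a}$ on all placed trees.

**The formula $\phi$.** Given placed trees $X$ and $Y$, let $\mathcal U$ consist of all small placed trees, all subtrees of $X$ and all subtrees of $Y$. This family contains $X$ and $Y$ and is closed under taking subtrees, so Lemma 2 applies. Let $W$ be the finite set of sequences of at most $N$ moves. Smallness is expressed using a finite disjunction over $W$, so "$A\in\mathcal U$" is definable with parameters $X,Y$.

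To express Lemma 2, we must quantify over subfamilies of $\mathcal U$ and over aligned relations. Consider the finite set $Q=2^W\cup\{\mathsf x,\mathsf y\}$, where $\mathsf x$ and $\mathsf y$ are new symbols. For each address $z$, put

$$
\begin{aligned}
T_q(z)&=\{w(z)\mid w\in q,\ w(z)\text{ is defined}\}\qquad(q\subseteq W),\\
T_{\mathsf x}(z)&=\{y\in X\mid z\sqsubseteq y\},\\
T_{\mathsf y}(z)&=\{y\in Y\mid z\sqsubseteq y\}.
\end{aligned}
$$

Every $A\in\mathcal U$ with root $z$ equals $T_q(z)$ for some $q\in Q$. This is clear for subtrees of $X$ and $Y$, and for small $A$ we take $q=\{w\in W\mid w(z)\in A\}$. For each $q$, let $\mathrm{Name}_q(z,A)$ be a formula saying that $A\in\mathcal U$, that $A$ has root $z$, and that $A=T_q(z)$. Every member of $\mathcal U$ has a name $(q,z)$, and each name denotes at most one tree.

Tuples of sets $(F_q)_{q\in Q}$ and $(E_{p,q})_{p,q\in Q}$ now code a subfamily $F\subseteq\mathcal U$ and an aligned relation $E$, by

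$$
\begin{aligned}
A\in F\ &:\equiv\ \bigvee_{q}\exists z\in F_q\ \ \mathrm{Name}_q(z,A),\\
(A,B)\in E\ &:\equiv\ \bigvee_{p,q}\exists z\in E_{p,q}\ \big(\mathrm{Name}_p(z,A)\wedge\mathrm{Name}_q(z,B)\big).
\end{aligned}
$$

Every subfamily $F$ has a code: put $z$ in $F_q$ when $(q,z)$ names a member of $F$. Every aligned relation $E$ has a code too: put $z$ in $E_{p,q}$ when $(p,z)$ and $(q,z)$ name, in this order, the components of a pair in $E$. No pair is missed, because its two components have the same root.

Quantification over such $F$ and $E$ is thus quantification over finitely many sets, and the following are MSO formulæ with parameters $X,Y$:

$$
\begin{aligned}
\mathrm{Stable}(F,E)\ :\equiv\ &\forall A,B\in\mathcal U\ \Big[\Big(A\in F\wedge\big((A,B)\in E\vee\textstyle\bigvee_a\Psi_a(A,B)\big)\Big)\Rightarrow B\in F\Big],\\[1ex]
A\le_E B\ :\equiv\ &\forall F\ \big[\big(A\in F\wedge\mathrm{Stable}(F,E)\big)\Rightarrow B\in F\big],\\[1ex]
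\mathrm{Closed}(E)\ :\equiv\ &\textstyle\bigwedge_{k=0}^{d}\ \forall z\ \forall A,B,A_1,B_1,\dots,A_k,B_k\in\mathcal U\\
&\Big[\Big(A=z(A_1,\dots,A_k)\wedge B=z(B_1,\dots,B_k)\wedge\textstyle\bigwedge_{e\le k}A_e\le_E B_e\Big)\Rightarrow(A,B)\in E\Big].
\end{aligned}
$$

For $A,B\in\mathcal U$, the second formula is the usual definition of a reflexive and transitive closure. The third is Definition 2. Finally, let
$$\phi(X,Y)\ :\equiv\ \forall E\ \big[\mathrm{Closed}(E)\Rightarrow X\le_E Y\big].$$
By Lemma 2, $\phi(X,Y)$ holds if and only if $X\xrightarrow{*}Y$. ∎

All these constructions are effective, so the decision procedure is uniform in $n$, $d$, $\Sigma$ and $R$.

## 6 Perspectives

The proof uses two facts about stacks: the operations form a finite set of partial injections, and the structure they define has a decidable MSO theory. Theorem 2 therefore holds, with the same proof, for trees labelled in any structure with a decidable MSO theory, under any finite set of definable partial injections. In particular, rules may test any definable property of a label, since a test is a restriction of the identity.

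Two related settings lie outside the argument as it stands. The bound $N$ relies on $R$ being finite, so we have not reproved the results of [8, 9] on infinite recognisable sets of operations. The annotated stack trees of Hague and Penelle [5] are not covered either, because MSO is undecidable over the configuration graphs of annotated pushdown automata. It would be interesting to know whether the subterm property also simplifies the reachability analysis of that model.
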